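\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}

\title{The Monte Carlo Complexity of Lipschitz and Penalized Backward Stochastic Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Multilevel Picard methods solve a backward stochastic differential equation (BSDE) with a Lipschitz, gradient-free driver to accuracy $\eps$ at cost $O(\eps^{-2-\eta})$ for every $\eta>0$. We determine how much of this loss against plain Monte Carlo is unavoidable. For a general Markov state process, the optimal cost is $\eps^{-2}\exp(\Theta(\log^{1/2}(1/\eps)))$. For penalized BSDEs it is $\eps^{-2}\exp(\Theta(\log^{1/3}(1/\eps)))$. The algorithms and the hard instances both come from letting the driver act at the arrival times of a Poisson process. As applications, we show that optimal stopping costs at least $\eps^{-2-\eta_0}$ for an absolute constant $\eta_0>0$, and we find the complexity of nested expectations with Lipschitz links.
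\end{abstract}

\section{Introduction}

E et al \cite{EHJK} proposed the multilevel Picard method for semilinear parabolic equations and backward stochastic differential equations (\emph{BSDEs}). Hutzenthaler et al \cite{HJKNW} proved that it reaches accuracy $\eps$ with $O(\eps^{-2-\eta})$ samples, for every $\eta>0$ and in every dimension, when the driver is Lipschitz and does not involve the gradient. A linear equation needs only $O(\eps^{-2})$ samples. This leaves the question of whether the loss is due to the method or to the nonlinearity. We answer it with a faster algorithm and a matching lower bound. Our starting point is the observation of Liang \cite{Liang} that the coefficient of a penalty term is the intensity of a Poisson clock, and that the nonlinearity acts only when this clock rings.

Let $X$ be a Markov process on the time interval $[0,1]$, with an arbitrary measurable state space. The state may be high-dimensional, or may be the whole past of another process. We consider the bounded solution $u$ of
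\begin{equation}\label{bsde}
u(t,x)=\E_{t,x}\left[g(X_1)+\int_t^1 f\big(s,X_s,u(s,X_s)\big)\,ds\right],
\end{equation}
so that $Y_t=u(t,X_t)$ solves the BSDE with terminal value $g(X_1)$ and driver $f$. The equation is called \emph{penalized} if
\begin{equation}\label{pen}
f(t,x,y)=\lambda\,(S(t,x)-y)^+\quad\text{with}\quad |S|\le1.
\end{equation}
We fix $\lambda>0$ and work under the following conditions.

\begin{assumption}\label{ass}
\leavevmode
\begin{itemize}
\item The transition function of $X$ is jointly measurable, and $X_s$ can be sampled given $X_t=x$, for all $t<s$ and all $x$.
\item The function $g$ is measurable and $|g|\le1$.
\item The driver $f$ is measurable and $\lambda$-Lipschitz in $y$, and $|f(t,x,0)|\le\lambda$.
\end{itemize}
\end{assumption}

Algorithms may be adaptive and randomized. We charge one unit for a transition of $X$, an evaluation of $g$, $f$ or $S$ at any point, a uniform random number, or an elementary operation on reals. Consider the algorithms which estimate $u(0,x)$ with root mean square error at most $\eps$ for all data satisfying Assumption \ref{ass}. Let $\mathcal C_{\rm Lip}(\eps)$ be the infimum of their worst-case expected costs. Define $\mathcal C_{\rm pen}(\eps)$ in the same way for the drivers (\ref{pen}). Throughout,
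$$\ell=\log(1/\eps).$$

\begin{theorem}\label{main}
There are absolute constants $c,C>0$ such that, for every $\lambda>0$ and all sufficiently small $\eps$,
\begin{align}
\exp\big(c(\lambda\ell)^{1/2}\big)&\le \eps^2\,\mathcal C_{\rm Lip}(\eps)\le \exp\big(C(\lambda\ell)^{1/2}\big),\label{mainLip}\\
\exp\big(c(\lambda^2\ell)^{1/3}\big)&\le \eps^2\,\mathcal C_{\rm pen}(\eps)\le \exp\big(C(\lambda^2\ell)^{1/3}\big).\label{mainPen}
\end{align}
The lower bounds also hold for the mean absolute error, and when only evaluations of $g$ are charged. For them it suffices to take $dX_t=\sigma(t)dW_t$ in dimension $d=O(\ell^2)$, where $\sigma(t)$ is a piecewise constant coordinate projection, and data which are $1$-Lipschitz in $x$.
\end{theorem}

Two consequences are immediate. No method solves all equations (\ref{bsde}) in $\mathbb R^d$ at cost $O(d^p\ell^p\eps^{-2})$, whatever $p$ is. Also, no unbiased estimator has variance and expected cost bounded over either class, however small $\lambda$ is.

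The Poisson clock enters as follows. Let $T_1<T_2<\cdots$ be the arrivals after time $t$ of an independent Poisson process with intensity $\lambda$. Put
$$\Q\phi(t,x)=\E_{t,x}\big[\phi(T_1,X_{T_1})\mathbf 1_{\{T_1\le1\}}\big],\qquad \bar g(t,x)=e^{-\lambda(1-t)}\E_{t,x}[g(X_1)].$$
The operator $\Q$ has norm at most $1-e^{-\lambda}$. Substituting (\ref{bsde}) into $\Q u$, and using the Markov property and Fubini's theorem, gives $u=\bar g+\Q[u+f(\cdot,u)/\lambda]$. In the penalized case this reads
\begin{equation}\label{poisson}
u=\bar g+\Q\max\{S,u\}.
\end{equation}
Thus $|u|\le1$, and $u$ is the value of the problem in which stopping is allowed only at the times $T_i$. This is the representation of \cite{Liang}. The stopping problem itself goes back to Dupuis and Wang \cite{DW}.

This picture explains the two exponents. Cut $[0,1]$ into $k$ windows. Each window contains an arrival, and hence a nested expectation, with probability about $\lambda/k$. By spreading the inner value over $L$ scales, one can make a nested expectation harder by a factor $L^2$ for a Lipschitz nonlinearity, and by a factor $L$ for a maximum. The net factor per window is $(\lambda L/k)^2$ or $\lambda^2L/k^2$, and only $kL\lesssim\ell$ scales are available. The factor can therefore be kept above one for about $(\lambda\ell)^{1/2}$ windows in the first case, and about $(\lambda^2\ell)^{1/3}$ in the second.

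The estimates of \cite{HJKNW}, optimized over their parameters, give a loss $\exp(O(\ell/\log\ell))$. See \cite{GJW,HJW} for other state processes, and \cite{BJKK} for Bellman equations. These methods build on the multilevel idea of Heinrich \cite{Heinrich} and Giles \cite{Giles}. Random evaluation times appear in the nested scheme of Warin \cite{Warin} and in branching methods \cite{HTT}. The latter do reach $\eps^{-2}$, but for power series drivers under a non-explosion condition. We know of no published lower bound above $\eps^{-2}$ for (\ref{bsde}).

Section \ref{sec:proof} contains the proof of Theorem \ref{main}. Section \ref{sec:stop} derives a polynomial lower bound for optimal stopping, and Section \ref{sec:nested} treats nested expectations. Section \ref{sec:concl} collects the results and says what is left open.

\section{Proof of Theorem \ref{main}}\label{sec:proof}

The letters $c,C$ denote positive absolute constants which may change from line to line. We take $\eps$ small, depending on $\lambda$. Every call of a randomized procedure uses fresh independent randomness.

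\subsection{Upper Bound for Lipschitz Case}

We use the telescoping sum of \cite{HJKNW}, but sample each level along a Poisson process. A call made near the terminal time then spawns few further calls. Set
$$\beta=(\lambda/\ell)^{1/2}\le1,\qquad b=10\lambda/\beta,\qquad \nu_i=\lambda(4e^{\beta})^i.$$
Let $\xi(t,x)=g(X_1)+(1-t)f(s,X_s,0)$, where $X_t=x$ and $s$ is uniform on $(t,1)$. Then $|\xi|\le1+\lambda$. Put $U_0=0$ and, for $n\ge1$,
\begin{align*}
U_n(t,x)={}&4^{-n}\sum_{i=1}^{4^n}\xi^{(i)}(t,x)\\
&+\sum_{j=1}^{n-1}\frac1{\nu_{n-j}}\sum_{s\in\Pi_j}\Big[f\big(s,X_s,U_j(s,X_s)\big)-f\big(s,X_s,U_{j-1}(s,X_s)\big)\Big].
\end{align*}
Here $\Pi_j$ is a Poisson process on $(t,1]$ with intensity $\nu_{n-j}$. Each of its points receives its own sample of $X_s$ given $X_t=x$.

\begin{lemma}\label{lem:lip}
There is an absolute constant $C_1$ such that, for all $n,t,x$,
$$\|U_n(t,x)-u(t,x)\|_2\le\rho_n(t):=(1+\lambda)2^{1-n}e^{b(1-t)},$$
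and the expected cost of $U_n(t,x)$ is at most $K_n(t):=2C_1(4e^{2\beta})^ne^{b(1-t)}$.
\end{lemma}

\begin{proof}
We use induction on $n$. The case $n=0$ follows from Gronwall's inequality. For $n\ge1$ the expectations telescope, so the bias is at most
$$\lambda\int_t^1\rho_{n-1}(s)\,ds\le\frac{2\lambda}{b}\rho_n(t)\le\frac15\rho_n(t).$$
A term of level $j$ has $L^2$ norm at most $3\lambda\rho_j(s)$. By the variance formula for a marked Poisson sum, and since $\sum_{i\ge1}e^{-\beta i}\le1/\beta$,
$$\operatorname{Var}U_n\le\frac{\rho_n(t)^2}4+\sum_{j<n}\frac{9\lambda^2}{\nu_{n-j}}\int_t^1\rho_j(s)^2ds\le\Big(\frac14+\frac{9\lambda}{2b\beta}\Big)\rho_n(t)^2=\frac7{10}\rho_n(t)^2.$$
This proves the error bound. For a suitable $C_1$, the expected cost is at most
$$C_14^n+\sum_{j<n}\nu_{n-j}\int_t^1(C_1+K_j+K_{j-1})\,ds\le\Big(\frac12+\frac{3\lambda}{b\beta}\Big)K_n(t)\le K_n(t).$$
\end{proof}

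Take the least $n$ with $\rho_n(0)\le\eps$. Then $n\le2\ell$, and the cost is at most $C(1+\lambda)^2\eps^{-2}e^{3b+4\beta\ell}$. Since $3b+4\beta\ell=34(\lambda\ell)^{1/2}$, the upper bound in (\ref{mainLip}) follows.

\subsection{Upper Bound for Penalized Case}

Here we use (\ref{poisson}) to telescope over stopping decisions instead of values. The gain is that the decision at a given state changes only a bounded number of times, on average, as the accuracy improves. Related devices are multilevel policy iteration \cite{BLS}, adaptive inner sampling \cite{GH} and randomized levels \cite{RG}.

With absolute constants $A_1,A_2$ to be chosen in this order, set
$$\beta=(\lambda/\ell)^{2/3},\qquad b=A_2\lambda\beta^{-1/2},\qquad\kappa=A_1\lambda/b,\qquad q=\lceil\log_2(2\ell)\rceil.$$
In this subsection $\rho_j(t)=2^{2-j}e^{b(1-t)}$ and $\delta=S-u$. We construct estimators $V_j$ and random decisions $\pi_j\in\{0,1\}$ at each point $(t,x)$. Start from $\pi_0=0$ and $V_0=g(X_1)$, where $X_t=x$.

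\emph{The decision $\pi_j$.} For $i=1,\dots,q$ in turn, compute the median $Z_i$ of $2i+1$ new copies of $S-V_{j-1}$. Return $0$ as soon as some $Z_i\le8\rho_j$. Return $1$ at once if $Z_1>2^{q+3}\rho_j$. Return $1$ also if all $q$ stages are passed.

\emph{The correction $D_j$.} Simulate $X$ from $(t,x)$ at the arrivals $T_i\le1$. At each arrival draw $\pi_j$, $\pi_{j-1}$ and $V_{j-1}$ independently, and add $(\pi_j-\pi_{j-1})(S-V_{j-1})$ to a running sum. Halt after the first arrival with $\pi_j=1$, or at time $1$. The sum is $D_j$.

\emph{The estimator $V_n$.} Let $N_j$ be independent Poisson variables with means $\kappa4^{n-j}$, and put
$$V_n=4^{-n}\sum_{i=1}^{4^n}V_0^{(i)}+\sum_{j=1}^n\frac1{\kappa4^{n-j}}\sum_{i=1}^{N_j}D_j^{(i)}.$$

Write $p_j=\PP(\pi_j=1)$. Let $u_j$ be the value of the rule which stops at the first arrival with $\pi_j=1$, so that $u_j=\bar g+\Q[p_jS+(1-p_j)u_j]$. Subtracting these equations from each other and from (\ref{poisson}) gives two performance difference identities, of the kind used in \cite{KL}:
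\begin{align}
u_j-u_{j-1}&=\Q\big[(p_j-p_{j-1})(S-u_{j-1})+(1-p_j)(u_j-u_{j-1})\big],\label{pd1}\\
u-u_j&=\Q\big[\delta^+-p_j\delta+(1-p_j)(u-u_j)\big].\label{pd2}
\end{align}

\begin{lemma}\label{lem:dec}
Let $1\le n\le2\ell$. Suppose that, at the point $(t,x)$, we have $\|V_{j-1}-u\|_2\le\rho_j$ for $1\le j\le n$. Then at this point
\begin{equation}\label{dec}
0\le\delta^+-p_n\delta\le C\rho_n,\qquad\sum_{j=1}^n\PP(\pi_j\ne\pi_{j-1})\Big(1+\frac{\delta^2}{\rho_j^2}\Big)\le C.
\end{equation}
Each $\pi_j$ uses at most $Cq^2$ copies of $V_{j-1}$. For all but $q+2$ values of $j\le n$, it uses at most $C$ copies on average.
\end{lemma}

\begin{proof}
If the median deviates from $\delta$ by at least $z$, then so do $i+1$ of the copies. By Chebyshev's inequality,
\begin{equation}\label{median}
\PP(|Z_i-\delta|\ge z)\le(2\rho_j/z)^{2i+2}.
\end{equation}
Let $\pi_j^*=\mathbf 1_{\{\delta>4\rho_j\}}$ and $r_j=\PP(\pi_j\ne\pi_j^*)(1+\delta^2/\rho_j^2)$. Since $|\delta|\le2$, we have $r_0=0$.

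Suppose that $\delta\le4\rho_j$, and put $z=8\rho_j-\delta\ge\max\{4\rho_j,|\delta|\}$. The outcome $\pi_j=1$ requires $Z_q>8\rho_j$ or $Z_1>2^{q+3}\rho_j$. By (\ref{median}), each of these events has probability at most $4^{-q}(2\rho_j/z)^2$. Hence $r_j\le C4^{-q}$.

If $\delta\ge16\rho_j$, then $\PP(\pi_j=0)\le\sum_{i\ge1}(4\rho_j/\delta)^{2i+2}\le C(\rho_j/\delta)^4$. The last bound is trivial when $4\rho_j<\delta<16\rho_j$. Hence $r_j\le C\rho_j^2/\delta^2$ whenever $\delta>4\rho_j$.

As $n\le4^q$, it follows that $\sum_{j\le n}r_j\le C$. Moreover, $\pi_j^*\ne\pi_{j-1}^*$ for at most one $j$, and then $|\delta|\le8\rho_j$. This gives the second inequality in (\ref{dec}). The first is clear if $|\delta|\le4\rho_n$. Otherwise
$$\delta^+-p_n\delta=|\delta|\,\PP(\pi_n\ne\pi_n^*)\le C\rho_n^2/|\delta|\le C\rho_n.$$

Finally, if $\delta\le4\rho_j$, each stage is passed with probability at most $1/16$. If $\delta\ge2^{q+4}\rho_j$, the second stage is reached with probability at most $16^{-q}$. In both cases the mean number of copies is bounded. At most $q+2$ indices fall under neither case.
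\end{proof}

\begin{lemma}\label{lem:pen}
There are absolute constants $A_1,A_2,C_2$ such that, for $0\le n\le2\ell$ and at every $(t,x)$,
$$\E V_n=u_n,\qquad\|V_n-u\|_2\le\rho_{n+1},$$
and the expected cost of $V_n$ is at most $K_n(t):=2C_2(4e^\beta)^ne^{b(1-t)}$.
\end{lemma}

\begin{proof}
The case $n=0$ is clear. Assume the statement for all indices below $n$. Iterating (\ref{pd1}) shows that $\E D_j=u_j-u_{j-1}$ for $j\le n$, so $\E V_n=u_n$. Iterating (\ref{pd2}) and using (\ref{dec}) gives
$$0\le u-u_n\le C\,\E\sum_{T_i\le1}\rho_n(T_i)\le C\frac\lambda b\rho_n(t).$$

To bound the variance, let $a_{j,i}$ be the absolute value of the term drawn at $T_i$ in the construction of $D_j$, continued without halting. By Cauchy--Schwarz,
$$D_j^2\le\Big(\sum_{T_i\le1}\rho_0(T_i)\Big)\sum_{T_i\le1}\frac{a_{j,i}^2}{\rho_0(T_i)}.$$
The arrivals and the states have the same law for every $j$. Given their values, the conditional means of $4^ja_{j,i}^2$ sum over $j\le n$ to at most $C\rho_0(T_i)^2$. This follows from (\ref{dec}) and $\E(S-V_{j-1})^2\le2(\delta^2+\rho_j^2)$. As $b\ge\lambda$, we obtain
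$$\sum_{j=1}^n4^j\,\E D_j^2\le C\,\E\Big(\sum_{T_i\le1}\rho_0(T_i)\Big)^2\le C\frac\lambda b\rho_0(t)^2.$$
Now $\operatorname{Var}V_n\le4^{-n}+\sum_j4^{j-n}\E D_j^2/\kappa$. Therefore
$$\|V_n-u\|_2^2\le\Big(\frac1{16}+\frac C{A_1}+C\frac{\lambda^2}{b^2}\Big)\rho_n^2\le\frac14\rho_n^2,$$
provided $A_1$ is large and $\eps$ is small.

By Lemma \ref{lem:dec}, an arrival at $(s,y)$ in $D_j$ costs at most $CK_j(s)$ on average. There are at most $Cq$ exceptional indices $j$, depending on $(s,y)$, for which it costs at most $Cq^2K_j(s)$. For small $\eps$ we have $\kappa\le1$ and $q^3\le1/\beta$. So, for a suitable $C_2$, the expected cost of $V_n$ is at most
$$C_24^n+C\kappa\lambda\Big(\frac1\beta+q^3\Big)\int_t^1K_n(s)\,ds\le\Big(\frac12+\frac{CA_1}{A_2^2}\Big)K_n(t).$$
Taking $A_2$ large completes the induction.
\end{proof}

The least $n$ with $\rho_{n+1}(0)\le\eps$ is at most $2\ell$. The cost of $V_n(0,x)$ is then at most $C\eps^{-2}e^{3b+2\beta\ell}$. Both $b$ and $\beta\ell$ are absolute multiples of $(\lambda^2\ell)^{1/3}$, which proves the upper bound in (\ref{mainPen}).

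\subsection{Estimation on a Random Tree}\label{sec:tree}

Both lower bounds come from a testing problem in which a parameter is hidden behind several layers of mixing. Each layer leaves the mean unchanged, as in the lower bounds for nonsmooth functionals of \cite{CL,LNS}. We show that a layer multiplies the Fisher information by at most a constant, however many scales it uses.

Fix an integer $L\ge1$, and let $\sigma_i=4^{-i}$ for $1\le i\le L$. We use two types of pairs $(\mu,h)$, where $\mu$ is a symmetric probability measure on $[-1/3,1/3]$ and $h$ is an even function on its support.

\emph{Type A.} Let $\zeta_1,\dots,\zeta_L$ be independent, with values $-1,0,1$ taken with probabilities $\frac14,\frac12,\frac14$. Let $\mu$ be the law of $z=\sum_i\sigma_i\zeta_i$. If two digit strings first differ at place $i$, their sums differ by at least $\sigma_i/3$. We may therefore define
$$h(z)=\sum_i\sigma_i^{-1}(2|\zeta_i|-1),\qquad\varphi(z)=\frac14\sum_i\sigma_i\Big(|\zeta_i|-\frac12\Big),$$
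and $\varphi$ is $1$-Lipschitz. Extend $\varphi$ to a $1$-Lipschitz function on $\mathbb R$ which vanishes outside $[-1,1]$. By independence,
\begin{equation}\label{gainA}
\int\varphi\,d\mu=0,\qquad\int\varphi h\,d\mu=\frac L8.
\end{equation}

\emph{Type B.} Let $\mu$ give mass $1/2$ to $0$ and mass $1/(4L)$ to each point $\pm\sigma_i$. Put $h(\pm\sigma_i)=\sqrt L/\sigma_i$ and $h(0)=-L^{-1/2}\sum_i\sigma_i^{-1}$. Then
\begin{equation}\label{gainB}
\int z^-h(z)\,\mu(dz)=\frac{\sqrt L}4.
\end{equation}

For both types, $\int h\,d\mu=\int z\,d\mu=\int zh\,d\mu=0$ and $2|h|\le16^L$.

Fix a type and an integer $k\ge1$. Let $r_j=\frac12 16^{-L(k-j)}$ for $0\le j\le k$. For $1\le j\le k$, let $\mu_j$ be the image of $\mu$ under $z\mapsto r_jz$, and let $h_j(z)=h(z/r_j)/r_j$. Let $\mu_{k+1}$ be uniform on $\{-1,1\}$, with $h_{k+1}(z)=z$ and $r_{k+1}=1$. Then
$$r_{j-1}|h_j|\le1/2\quad\text{for }1\le j\le k+1.$$

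Take a tree of depth $k+1$ in which every internal node has $M$ children. The root $o$ carries a deterministic label $\theta_o\in[-r_0,r_0]$. Given the labels down to depth $j-1$, the labels at depth $j$ are independent, and a child of $v$ has a label with law
$$(1+\theta_vh_j(z))\,\mu_j(dz).$$
An algorithm may read only the labels of the leaves, which are signs.

\begin{lemma}\label{lem:info}
There is an absolute constant $C_0\ge1$ with the following property. Suppose that an adaptive randomized algorithm reads at most $N$ leaves. Then the laws of its output under $\theta_o=0$ and $\theta_o=\theta$ are at total variation distance at most $|\theta|(C_0^kN)^{1/2}$.
\end{lemma}

\begin{proof}
By conditioning on its internal randomness, we may assume that the algorithm is deterministic. Fix a transcript, that is, a list of queried leaves and answers. Let $\mathcal L_v(z)$ be the probability, given $\theta_v=z$, that the listed leaves in the subtree of $v$ take the listed values. For $v$ at depth $j\ge1$, put
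$$m_v=\frac{\int h_j\mathcal L_v\,d\mu_j}{\int\mathcal L_v\,d\mu_j}.$$
For a leaf, $m_v^2$ is $1$ if the leaf is read and $0$ otherwise. For an internal node $v$, conditional independence of the subtrees of its children $v'$ gives
\begin{equation}\label{lik}
\mathcal L_v(z)=\mathcal L_v(0)e^{\Lambda(z)},\qquad\Lambda(z)=\sum_{v'}\log(1+zm_{v'}).
\end{equation}
Write $I=\sum_{v'}m_{v'}^2$. We claim that, for every $v$ at depth $1\le j\le k$,
\begin{equation}\label{claim}
\E m_v^2\le C_0\,\E I.
\end{equation}

Condition on all labels outside the subtree of $v$. Let $\PP_z$ be the resulting law of the transcript when $\theta_v=z\in[-r_j,r_j]$. It gives mass $\mathcal L_v(z)$ to each of the finitely many possible transcripts. The conditional law of $\theta_v$ has a density between $1/2$ and $3/2$ with respect to $\mu_j$. Hence, at the price of a factor $3$, it suffices to prove (\ref{claim}) under the law $\bar\PP$ in which $z=\theta_v$ has distribution $\mu_j$. After rescaling we may take $r_j=1$, so that $|m_{v'}|\le1/2$.

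On $[-1,1]$ we have $|\Lambda''|\le4I$. Differentiating the total mass of $\PP_z$ twice gives
\begin{equation}\label{fisher}
\E_z\Lambda'(z)^2=-\E_z\Lambda''(z)\le4\,\E_zI.
\end{equation}
Put $G(z)=\Lambda'(z)^2+I$. For $z\in[z_0-\sigma,z_0+\sigma]\subset[-1,1]$, we have
\begin{equation}\label{second}
\min\{1,|R-1|\}\le C\sigma^2G(z),\quad\text{where }R=\frac{e^{\Lambda(z_0+\sigma)}+e^{\Lambda(z_0-\sigma)}}{2e^{\Lambda(z_0)}}.
\end{equation}
Indeed, we may assume that $\sigma^2G(z)\le1$. Then $|\Lambda'(z_0)|\le5\sqrt{G(z)}$, while Taylor's formula gives $|\log R-\log\cosh(\sigma\Lambda'(z_0))|\le2\sigma^2I$. Summing two geometric series, we also have
\begin{equation}\label{geo}
\sum_i\sigma_i^{-1}\min\{1,\sigma_i^2G\}\le C\sqrt G\quad\text{for all }G\ge0.
\end{equation}

Consider Type A. Under $\bar\PP$, the number $m_v$ is the conditional mean of $h(z)$ given the transcript. Given also all digits other than $\zeta_i$, the conditional mean of $2|\zeta_i|-1$ is $(R-1)/(R+1)$, with $z_0=z-\sigma_i\zeta_i$ and $\sigma=\sigma_i$. By (\ref{second}) and (\ref{geo}),
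$$|m_v|\le C\,\bar\E\big[\sqrt{G(z)}\,\big|\,\text{transcript}\big].$$
Jensen's inequality and (\ref{fisher}) give (\ref{claim}).

Consider Type B. Let $R_i$ be the ratio in (\ref{second}) for $z_0=0$ and $\sigma=\sigma_i$. The transcript has density $(L+\sum_iR_i)/(2L)$ under $\bar\PP$ with respect to $\PP_0$. Hence
\begin{align}
\bar\E m_v^2&=\frac12\,\E_0\frac{\big(\sum_i\sigma_i^{-1}(R_i-1)\big)^2}{L+\sum_iR_i}\notag\\
&\le\E_0\Big(\sum_{i:R_i\le2}\sigma_i^{-1}|R_i-1|\Big)^2+\sum_i\sigma_i^{-2}\,\E_0\big[R_i\mathbf 1_{\{R_i>2\}}\big],\label{split}
\end{align}
where we applied Cauchy--Schwarz to the indices with $R_i>2$. By (\ref{fisher})--(\ref{geo}), the first term is at most $C\E_0I$.

For the second term, evaluate all quantities after each query. Under $\PP_0$, the likelihood ratio $R_i$ is a martingale started at $1$. A query changes at most one $m_{v'}$, so it multiplies $R_i$ by at most $3$. Let $G^*$ be the largest value taken by $G(0)$ during the run. Stopping when $R_i$ first exceeds $2$, and using (\ref{second}) at that time, gives
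$$\E_0\big[R_i\mathbf 1_{\{R_i>2\}}\big]\le6\,\PP_0(C\sigma_i^2G^*\ge1).$$
The second term of (\ref{split}) is therefore at most $C\E_0G^*$.

Under $\PP_0$, each $m_{v'}$ is the conditional mean of $h_{j+1}(\theta_{v'})$ given the answers so far. Thus $G(0)=(\sum m_{v'})^2+\sum m_{v'}^2$ is the squared norm of a vector martingale. Doob's inequality and (\ref{fisher}) give $\E_0G^*\le20\,\E_0I$. Since $\mu(\{0\})=1/2$, we have $\E_0I\le2\bar\E I$. This proves (\ref{claim}) for Type B.

Summing (\ref{claim}) over each generation, we find that $\E\sum m_v^2\le C_0^kN$, where the sum is over the children of the root. This holds for every value of $\theta_o$. Formulas (\ref{lik}) and (\ref{fisher}) apply at the root too, so there $\E_z|\Lambda'(z)|\le2(C_0^kN)^{1/2}$. The total variation distance is at most $\frac12|\int_0^\theta\E_z|\Lambda'(z)|\,dz|$, and the lemma follows.
\end{proof}

We now attach a nested average to the tree. Let $a\in[1/2,1]$, let $F_1,\dots,F_k$ be $2$-Lipschitz functions on $\mathbb R$, and let $F_{k+1}$ be the identity. Put $y_v=\theta_v$ at the leaves, and
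\begin{equation}\label{rec}
y_v=\frac aM\sum_{v'}F_j(y_{v'})\quad\text{for $v$ at depth }j-1.
\end{equation}
Suppose that there are numbers $\alpha_j,s_j$, with $\alpha_{k+1}=1$ and $s_{k+1}=0$, such that for $1\le j\le k+1$,
\begin{equation}\label{affine}
\begin{aligned}
&a\int F_j(\alpha_jz+s_j)(1+\theta h_j(z))\,\mu_j(dz)=\alpha_{j-1}\theta+s_{j-1}&&\text{for }|\theta|\le r_{j-1},\\
&|F_j(\alpha_jz+s_j)|\le1&&\text{for }|z|\le r_j.
\end{aligned}
\end{equation}
In particular, $\alpha_k=a$ and $s_k=0$.

\begin{lemma}\label{lem:tree}
Let $\eps$ be small and $\eps\le\eps'\le\ell^3\eps$. Assume (\ref{affine}), $\alpha_0\ge1/2$, $kL\le\ell/4$ and $M\ge2^{4\ell}$. Suppose that, for every assignment of signs to the leaves, an algorithm estimates $y_o$ with mean absolute error at most $\eps'$ and reads at most $N$ leaves on average. Then
$$N\ge c\,\alpha_0^2\,C_0^{-k}(\eps')^{-2}.$$
\end{lemma}

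\begin{proof}
Let $d_j=\|y_v-\alpha_j\theta_v-s_j\|_2$ for $v$ at depth $j$. Then $d_{k+1}=0$. By (\ref{affine}) and the conditional independence of siblings, $d_{j-1}\le2d_j+M^{-1/2}$. Hence $d_0\le2^{k+1}M^{-1/2}\le\eps$.

Put $\theta=40\eps'/\alpha_0$. Since $r_0\ge2^{-\ell-1}$, we have $\theta\le r_0$ for small $\eps$. To test $\theta_o=0$ against $\theta_o=\theta$, run the algorithm for at most $20N$ queries and compare its output with $s_0+20\eps'$. By the inequalities of Markov and Chebyshev, this test fails with probability at most $\frac1{20}+\frac1{10}+\frac1{100}$ under either hypothesis. Lemma \ref{lem:info} then gives $\theta(20C_0^kN)^{1/2}\ge1/2$.
\end{proof}

\subsection{Lower Bounds for Both Cases}\label{sec:embed}

We realize (\ref{rec}) as a BSDE. Let $n=\lceil4\ell\rceil$, $M=2^n$ and $\Delta=1/(2k+1)$. The state is $x=(x_1,\dots,x_{k+1})$ with $x_j\in\mathbb R^n$, and $X_0=0$. Divide $[0,1]$ into consecutive intervals
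$$B_1,\ J_1,\ B_2,\ \dots,\ J_k,\ B_{k+1}$$
of length $\Delta$. During $B_j$, the block $x_j$ moves as a standard Brownian motion and the other blocks stay fixed. During $J_j$ nothing moves.

The orthants containing $x_1,\dots,x_j$ determine a node $v_j(x)$ at depth $j$. To make the data Lipschitz, define
$$\chi(z)=\min\Big\{1,\ 2n\Delta^{-1/2}\min_{i\le n}|z^i|\Big\}\quad(z\in\mathbb R^n),\qquad w_j(x)=\prod_{i\le j}\chi(x_i).$$
If $z$ has law $N(0,\Delta\,\mathrm{Id})$, its orthant is uniform and independent of $\chi(z)$. A union bound shows that $a:=\E\chi(z)\ge1/2$. Set
$$g(x)=w_{k+1}(x)\,\theta_{v_{k+1}(x)}.$$
An evaluation of $g$ reveals at most one leaf. No other data will depend on the labels.

Below, the driver term vanishes on every $B_j$. On $J_j$, equation (\ref{bsde}) is an ordinary differential equation, and we arrange that its backward flow sends $w_jy$ to $w_jF_j(y)$. By backward induction, $u(t,X_t)=w_j(X_t)\,y_{v_j(X_t)}$ at the right endpoint of $J_j$. Therefore
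$$u(0,0)=y_o.$$
We shall have $k\to\infty$ as $\eps\to0$, so we may assume that $\lambda\Delta\le1$.

\emph{The Lipschitz case.} Use Type A. Put
$$\gamma=a\lambda\Delta L/16,\qquad\alpha_j=a\gamma^{k-j},\qquad s_j=0\qquad(0\le j\le k).$$
Since $\gamma\le16^L$, we have $\alpha_jr_j\le1/2$. For $0\le\tau\le\Delta$, define
$$\psi_j(y)=\alpha_jr_j\,\varphi\Big(\frac y{\alpha_jr_j}\Big),\qquad\Psi_{j,\tau}(y)=y+\frac{\lambda\tau}2\psi_j(y).$$
The map $\Psi_{j,\tau}$ is an increasing bijection with a $2$-Lipschitz inverse. It is the identity outside $[-\alpha_jr_j,\alpha_jr_j]$. For $t\in J_j$, let $\tau$ be the time remaining in $J_j$, and set
$$f(t,x,y)=\frac\lambda2\,w_j(x)\,\big(\psi_j\circ\Psi_{j,\tau}^{-1}\big)\Big(\frac y{w_j(x)}\Big).$$
Let $f=0$ where $w_j=0$, and on every $B_j$. This driver satisfies Assumption \ref{ass}, and its flow gives $F_j=\Psi_{j,\Delta}$. Condition (\ref{affine}) follows from (\ref{gainA}).

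\emph{The penalized case.} Use Type B. Let $S=-1$ on every $B_j$, so that the penalty vanishes there because $|u|\le1$. Let $S=w_js_j$ on $J_j$. The clock rings during $J_j$ with probability $p=1-e^{-\lambda\Delta}$, and accordingly the flow gives
\begin{equation}\label{Fpen}
F_j(y)=(1-p)y+p\max\{y,s_j\}.
\end{equation}
By (\ref{gainB}), the first line of (\ref{affine}) holds with
$$\gamma=\frac{ap\sqrt L}4,\qquad\alpha_j=a\gamma^{k-j},\qquad s_{j-1}=a\Big(s_j+p\alpha_j\int z^-\mu_j(dz)\Big).$$
If $|s_j|+\alpha_jr_j\le1$, then the second line holds at level $j$. Averaging in the first line then gives $|s_{j-1}|+\alpha_{j-1}r_{j-1}\le1$. By backward induction from $j=k$, condition (\ref{affine}) holds and $|S|\le1$.

\emph{The parameters.} In the first case $\gamma\ge\lambda L/(96k)$, and in the second $\gamma\ge\lambda\sqrt L/(48k)$. We take, respectively,
$$L=\lceil Ck/\lambda\rceil,\quad k=\lfloor c(\lambda\ell)^{1/2}\rfloor,\qquad\text{or}\qquad L=\lceil Ck^2/\lambda^2\rceil,\quad k=\lfloor c(\lambda^2\ell)^{1/3}\rfloor.$$
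Here $C$ is chosen so that $\gamma^2\ge eC_0$, and then $c$ is chosen so that $kL\le\ell/4$ for small $\eps$.

The dimension is $(k+1)n=O(\ell^2)$. The functions $w_j$ have Lipschitz constants $O(\ell^{5/2})$. The same is true of $g$, which vanishes on the boundaries of the orthants, and of $S(t,\cdot)$. In the Lipschitz case, $f$ is $2\lambda$-Lipschitz as a function of $w_j$, because $\psi_j\circ\Psi_{j,\tau}^{-1}$ is $2$-Lipschitz and supported in $[-1/2,1/2]$.

Replace $g$, $S$ and $f$ by $\ell^{-3}g$, $\ell^{-3}S$ and $\ell^{-3}f(t,x,\ell^3y)$. The new data are $1$-Lipschitz in $x$, and the new solution is $\ell^{-3}u$. By Lemma \ref{lem:tree} with $\eps'=\ell^3\eps$, accuracy $\eps$ requires
\begin{equation}\label{lower}
N\ge c\,e^k\,\ell^{-6}\eps^{-2}
\end{equation}
evaluations of $g$ on average, for some assignment of signs. Inserting the two values of $k$ completes the proof of Theorem \ref{main}.

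\section{Application I: Reflected BSDEs and Optimal Stopping}\label{sec:stop}

Removing the restriction to Poisson arrival times gives the American option value
\begin{equation}\label{american}
\sup_{0\le\tau\le1}\E\big[S(\tau,X_\tau)\mathbf 1_{\{\tau<1\}}+g(X_1)\mathbf 1_{\{\tau=1\}}\big],
\end{equation}
where $\tau$ runs over the stopping times of $X$. This is the initial value of a reflected BSDE. Allowing only $k$ early exercise dates gives a Bermudan option.

For fixed $k$, rates at or near $\eps^{-2}$ are known. Zhou et al \cite{ZWBG} obtain $\eps^{-2}$ under an additional regularity condition, and Syed and Wang \cite{SW} obtain $\eps^{-2-\eta}$ in mean absolute error for general Lipschitz nonlinearities. The constant in \cite{ZWBG} is exponential in $k$, which the authors believe is to be expected. The algorithm of Chen and Goldberg \cite{CG} is polynomial in $k$ for fixed $\eps$, but far from the rate $\eps^{-2}$. We show that, for general Lipschitz payoffs, every rate close to $\eps^{-2}$ forces exponential dependence on $k$.

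\begin{proposition}\label{prop:stop}
There is an absolute constant $\eta_0>0$ with the following properties. Consider the processes $dX_t=\sigma(t)dW_t$ of Theorem \ref{main}, and payoffs $g,S$ which are bounded by $1$ and $1$-Lipschitz in all variables.
\begin{itemize}
\item[(i)] For small $\eps$, computing (\ref{american}) with mean absolute error $\eps$ has worst-case expected cost at least $\eps^{-2-\eta_0}$. This holds in dimension $O(\ell^2)$, and also for Bermudan options with $O(\ell)$ dates.
\item[(ii)] Suppose that an algorithm prices all such Bermudan options, for all $k$, $d$ and $\eps$, at cost at most $K(k)d^m\eps^{-2-\eta_0}$ with $m$ fixed. Then $K(k)\ge e^{k/2}$ for all large $k$.
\end{itemize}
\end{proposition}

\begin{proof}
Use the penalized construction of Section \ref{sec:embed} with $p=1$. Keep $S=-1$ on every $B_j$. On $J_j$, interpolate linearly in time between the value $-1$ at the endpoints and the value $w_js_j$ at the midpoint.

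Stopping during $B_j$ brings no advantage, and no information arrives during $J_j$. Hence (\ref{american}) equals the value of the Bermudan option whose early exercise dates are the $k$ midpoints. By dynamic programming, this value is $y_o$ for $F_j(y)=\max\{y,s_j\}$, which is (\ref{Fpen}) with $p=1$. If $kL\le\ell/4$, scaling by $\ell^{-3}$ makes the payoffs $1$-Lipschitz in $(t,x)$.

Now $\gamma\ge\sqrt L/8$, so $\gamma^2\ge eC_0$ for the absolute constant $L=\lceil64eC_0\rceil$. Thus (\ref{lower}) holds whenever $kL\le\ell/4$. Put $\eta_0=1/(16L)$. Taking $k=\lfloor\ell/(4L)\rfloor$ proves (i).

For (ii), take $\ell=4Lk$. Then $\eps^{-\eta_0}=e^{k/4}$ and $d=O(k^2)$. By (\ref{lower}), $K(k)$ is at least $e^{3k/4}$ divided by a polynomial in $k$.
\end{proof}

\begin{remark}
The loss in (i) does not come from time discretization. The process is simulated exactly, and only evaluations of the terminal payoff are counted. The European option with the same payoff needs $O(\eps^{-2})$ evaluations.
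\end{remark}

\section{Application II: Nested Expectations}\label{sec:nested}

Let $X_0,\dots,X_{k+1}$ be a Markov chain whose transitions can be sampled. Let $|g|\le1$, and let $F_1,\dots,F_k:\mathbb R\to[-1,1]$ be $1$-Lipschitz. Define
$$Y_k=\E[g(X_{k+1})\,|\,X_k],\qquad Y_{j-1}=\E[F_j(Y_j)\,|\,X_{j-1}].$$
This is a special case of the problem studied in \cite{SW}. The upper bound below is the usual multilevel estimate. The lower bound shows that all of its logarithms are needed, even when $k=1$.

\begin{proposition}\label{prop:nested}
For fixed $k\ge1$, the optimal worst-case cost of computing $Y_0$ with root mean square error $\eps$ is of order $\eps^{-2}\ell^{2k}$.
\end{proposition}

\begin{proof}
Suppose that $Y_j$ has estimators $\hat Y^i$, $i\ge1$, with error $2^{-i}$ and cost $O(4^ii^m)$, uniformly in the state. Put $\hat Y^0=0$. For $1\le i\le n$, average $n4^{n-i}$ samples of $F_j(\hat Y^i)-F_j(\hat Y^{i-1})$, and add these averages to $F_j(0)$. The result estimates $Y_{j-1}$ with bias at most $2^{-n}$, variance at most $9\cdot4^{-n}$ and cost $O(4^nn^{m+2})$. Starting from $m=0$ for $Y_k$, we obtain the upper bound.

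For the lower bound, let $X$ descend the tree of Section \ref{sec:tree} uniformly at random, and let $g$ be the label of the leaf. Use Type A with
$$a=1,\qquad L=\lfloor\ell/(4k)\rfloor,\qquad\alpha_j=(L/8)^{k-j},\qquad s_j=0,$$
and $F_j(y)=\alpha_jr_j\varphi(y/(\alpha_jr_j))$. Condition (\ref{affine}) holds by (\ref{gainA}). Lemma \ref{lem:tree} with $\eps'=\eps$ gives $N\ge c\,(L^2/(64C_0))^k\eps^{-2}$.
\end{proof}

\section{Conclusion}\label{sec:concl}

Table \ref{tab} lists the factor by which each nonlinear problem is more expensive than a linear expectation. For the two BSDE classes, the factor is determined up to an absolute constant in the exponent.

\begin{table}[ht]
\centering\small
\caption{Optimal cost divided by $\eps^{-2}$, where $\ell=\log(1/\eps)$}\label{tab}
\begin{tabular}{lll}
\hline\hline
Problem & Factor & Result\\
\hline
Nested expectation of depth $k$ & $\Theta(\ell^{2k})$ & Proposition \ref{prop:nested}\\
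Penalized BSDE & $\exp\Theta((\lambda^2\ell)^{1/3})$ & (\ref{mainPen})\\
Lipschitz BSDE & $\exp\Theta((\lambda\ell)^{1/2})$ & (\ref{mainLip})\\
Reflected BSDE & at least $\exp(\eta_0\ell)$ & Proposition \ref{prop:stop}\\
\hline
\end{tabular}
\end{table}

The closest earlier work, \cite{HJKNW}, is stated for the heat equation. Our upper bounds cover that equation with bounded data. Our lower bounds use a degenerate, time-dependent diffusion matrix, so they do not rule out a smaller loss for the heat equation itself. We have not treated drivers which depend on the gradient. For optimal stopping, the constant $\eta_0$ is small and the exact exponent is not determined.

\small
\begin{thebibliography}{99}

\bibitem{BJKK} Beck, C., Jentzen, A., Kleinberg, K. and Kruse, T., Nonlinear Monte Carlo methods with polynomial runtime for Bellman equations of discrete time high-dimensional stochastic optimal control problems, arXiv:2303.03390.

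\bibitem{BLS} Belomestny, D., Ladkau, M. and Schoenmakers, J., Multilevel simulation based policy iteration for optimal stopping: convergence and complexity, {\it SIAM/ASA J. Uncertain. Quantif.}, 3, (2015).

\bibitem{CL} Cai, T. T. and Low, M. G., Testing composite hypotheses, Hermite polynomials and optimal estimation of a nonsmooth functional, {\it Ann. Statist.}, 39, (2011).

\bibitem{CG} Chen, Y. and Goldberg, D. A., Polynomial-time algorithm for optimal stopping with fixed accuracy, {\it Stochastic Systems}, (2026), doi:10.1287/stsy.2024.0075.

\bibitem{DW} Dupuis, P. and Wang, H., Optimal stopping with random intervention times, {\it Adv. in Appl. Probab.}, 34, (2002), 141--157.

\bibitem{EHJK} E, W., Hutzenthaler, M., Jentzen, A. and Kruse, T., Multilevel Picard iterations for solving smooth semilinear parabolic heat equations, {\it Partial Differ. Equ. Appl.}, 2, (2021).

\bibitem{Giles} Giles, M. B., Multilevel Monte Carlo path simulation, {\it Oper. Res.}, 56, (2008), 607--617.

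\bibitem{GH} Giles, M. B. and Haji-Ali, A.-L., Multilevel nested simulation for efficient risk estimation, {\it SIAM/ASA J. Uncertain. Quantif.}, 7, (2019).

\bibitem{GJW} Giles, M. B., Jentzen, A. and Welti, T., Generalised multilevel Picard approximations, arXiv:1911.03188.

\bibitem{Heinrich} Heinrich, S., Monte Carlo complexity of global solution of integral equations, {\it J. Complexity}, 14, (1998), 151--175.

\bibitem{HTT} Henry-Labord\`ere, P., Tan, X. and Touzi, N., A numerical algorithm for a class of BSDEs via the branching process, {\it Stochastic Process. Appl.}, 124, (2014).

\bibitem{HJKNW} Hutzenthaler, M., Jentzen, A., Kruse, T., Nguyen, T. A. and von Wurstemberger, P., Overcoming the curse of dimensionality in the numerical approximation of semilinear parabolic partial differential equations, {\it Proc. R. Soc. A}, 476, (2020).

\bibitem{HJW} Hutzenthaler, M., Jentzen, A. and von Wurstemberger, P., Overcoming the curse of dimensionality in the approximative pricing of financial derivatives with default risks, {\it Electron. J. Probab.}, 25, (2020).

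\bibitem{KL} Kakade, S. and Langford, J., Approximately optimal approximate reinforcement learning, {\it Proceedings of ICML}, (2002).

\bibitem{LNS} Lepski, O., Nemirovski, A. and Spokoiny, V., On estimation of the $L_r$ norm of a regression function, {\it Probab. Theory Related Fields}, 113, (1999).

\bibitem{Liang} Liang, G., Stochastic control representations for penalized backward stochastic differential equations, {\it SIAM J. Control Optim.}, 53, (2015); arXiv:1302.0480.

\bibitem{RG} Rhee, C.-H. and Glynn, P. W., Unbiased estimation with square root convergence for SDE models, {\it Oper. Res.}, 63, (2015).

\bibitem{SW} Syed, Y. and Wang, G., Optimal randomized multilevel Monte Carlo for repeatedly nested expectations, {\it Proceedings of ICML}, (2023).

\bibitem{Warin} Warin, X., Nesting Monte Carlo for high-dimensional non-linear PDEs, {\it Monte Carlo Methods Appl.}, 24, (2018).

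\bibitem{ZWBG} Zhou, Z., Wang, G., Blanchet, J. and Glynn, P. W., Unbiased optimal stopping via the MUSE, {\it Stochastic Process. Appl.}, 166, (2023); arXiv:2106.02263.

\end{thebibliography}
\end{document}
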